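\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand\N{\mathbb{N}}
\newcommand\X{\mathbb{X}}
\newcommand\Y{\mathbb{Y}}
\newcommand\cA{\mathcal{A}}
\newcommand\cL{\mathcal{L}}
\newcommand\B{\mathfrak{B}}
\newcommand\pole{\mathfrak{p}}
\newcommand\tr{\mathrm{tr}_\Sigma}
\newcommand\res{\mathrm{res}}
\renewcommand\Re{\mathrm{Re}\,}
\renewcommand\Im{\mathrm{Im}\,}

\title{Nonlinearity parameter tomography with the periodic JMGT equation: a short proof of the stability estimate, and the limits of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Kaltenbacher's stability estimate for nonlinearity parameter tomography with the Jordan-Moore-Gibson-Thompson (JMGT) equation in frequency domain, with the original norms, constant and closeness condition. The observations enter the estimate through a meromorphic interpolant. We write this interpolant as the trace of a resolvent, so that the proof reduces to taking one residue.
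The interpolant is not determined by the observations, however, and we show that the local uniqueness originally inferred from the estimate is false for every period. In its place we determine the periods for which linearized uniqueness from boundary data holds, apart from one critical value, and deduce local uniqueness in finite dimensional spaces of coefficients.
\end{abstract}

\section{Introduction}
The nonlinearity coefficient of an acoustic medium varies with the tissue type and can therefore serve as a contrast in ultrasound imaging. Its identifiability has been studied for the Westervelt equation \cite{AUZ,KR} and for the JMGT equation \cite{K0,K,K2}. The latter reads
\begin{equation}\label{JMGT}
\tau u_{ttt}+u_{tt}+\omega_0u_t-c^2\Delta u-b\Delta u_t+\eta\,(u^2)_{tt}=r_{tt},
\qquad b=\tau c^2+\delta,
\end{equation}
with constants $\tau,c>0$ and $\delta,\omega_0\ge0$. We consider real $T$-periodic solutions in a bounded Lipschitz domain $\Omega$, with $u=0$ on a boundary part $\Gamma_D$ and $\partial_\nu u+\gamma u=0$, $\gamma\geq0$, on the rest. The inverse problem is to find the real function $\eta(x)$ from $r$ and the trace of $u$ on a piece of hypersurface $\Sigma\subseteq\overline\Omega$.

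The main theorem of Kaltenbacher \cite[Theorem 3.5]{K} concerns the operator $F$ that maps $\xi=(\eta,u)$ to the harmonics of source and trace. It states that
\begin{equation}\label{main}
\|\xi^*-\xi\|_\X\le\frac1{1-d}\,\|F(\xi^*)-F(\xi)\|_\Y\qquad\text{if }d<1,
\end{equation}
where $d$ measures closeness to a separable reference point. The $\Y$ norm contains the residues of a function that interpolates the observed harmonics. In \cite[Lemma 3.2]{K}, which develops an argument of \cite{KR}, these residues are computed by inverting the frequency variable, clearing all denominators with an infinite product, applying the identity theorem, and dividing the product out again. The sequel \cite{K2} relies on the same lemma, and we know of no other proof.

Our results are the following.
\begin{itemize}
\item We prove \emph{the inequality} \eqref{main} for the whole range of indices in \cite{K}, without infinite products, the identity theorem or analyticity hypotheses. No formula for the interpolant is stated in \cite{K}. We use the one to which the argument there leads, see \eqref{G}.
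\item We do \emph{not} prove local injectivity of $F$, which is inferred from \eqref{main} in \cite{K} and reported in \cite{K3,K4}. That statement is false: there are $\xi\ne\xi^*$ with $F(\xi)=F(\xi^*)$ and arbitrarily small $d$. Hence \eqref{main} fails under every reading that gives zero data the norm zero.
\item For boundary observations and $\delta>0$ we show that \emph{linearized uniqueness} holds if the wavelength $T\sqrt{b/\tau}$ exceeds the largest distance from $\Sigma$, and fails if it is smaller.
\end{itemize}
The norms, the use of residues to separate eigenspaces, the bound on the state and the perturbation argument are due to \cite{K}. The simplification is the direct computation of the residue. The counterexample adapts the sources of Acosta, Chow, Taylor and Villamizar \cite{ACTV}, which do not radiate at finitely many given frequencies. The initial value problem of \cite{K0} is not affected by it.

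The paper is organized in three further sections.
\begin{itemize}
\item Section~\ref{sec:form} sets up the frequency domain problem and the norms.
\item Section~\ref{sec:stab} contains the complete proof of \eqref{main} (Sections~\ref{sec:lin} and \ref{sec:nonlin}), followed by the counterexample.
\item Section~\ref{sec:period} contains the uniqueness results. It is not needed for \eqref{main}.
\end{itemize}

\subsection*{Notation}
\paragraph{Harmonics:}
Let $\omega=2\pi/T$ and $o_m=\imath m\omega$. For $f$ integrable on $(0,T)$ we put
\[
\widetilde f(o)=\frac2T\int_0^Tf(t)e^{-ot}\,dt,\qquad f_m=\widetilde f(o_m).
\]
A sequence $(f_m)_{m\ge1}$ is identified with the mean free function $\Re\sum_{m\geq1} f_me^{o_mt}$. We write $[f]$ for $f$ minus its mean over time.
\paragraph{Function spaces:}
$\cA$ is the selfadjoint negative Laplacian with the above boundary conditions. Its distinct eigenvalues $\lambda_1<\lambda_2<\dots$ are taken to be positive, and $\Pi_j$ is the orthogonal projection onto the eigenspace $\mathbb E^j$. The spaces $H^s$ and $h^\sigma(H^s)$ are defined by the norms
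\[
\|a\|_s^2=\sum_j\lambda_j^s\|\Pi_ja\|_{L^2(\Omega)}^2,\qquad
\|v\|_{\sigma,s}^2=\sum_{m\ge1}|o_m|^{2\sigma}\|v_m\|_s^2 .
\]

\section{Multiharmonic formulation}\label{sec:form}
Set
\[
\vartheta(o)=\tau o^3+o^2+\omega_0o,\quad \Theta(o)=c^2+bo,\quad
P_j=\vartheta+\lambda_j\Theta,\quad
\cL(o)=\frac{\vartheta(o)+\Theta(o)\cA}{o^2}.
\]
Thus $\cL(o)$ acts on $\mathbb E^j$ as multiplication by $P_j(o)/o^2$. Taking harmonics in \eqref{JMGT} and in the observation gives the all-at-once operator
\[
F(\eta,u)=\bigl(\cL(o_m)u_m+\eta\,(u^2)_m,\ \tr u_m\bigr)_{m\ge1}.
\]
The reference point is $\xi^0=(0,u^0)$, where $u^0=\phi(x)\psi(t)$, $\phi\neq0$ almost everywhere, and $\psi\in L^2(0,T)$ is mean free. With $\B=\widetilde{\psi^2}$, the linearization $(r,p)=F'(\xi^0)(h,v)$ is
\begin{equation}\label{lin}
r_m=\cL(o_m)v_m+\B(o_m)\,a,\qquad p_m=\tr v_m,\qquad\text{where }a=\phi^2h .
\end{equation}

We now recall the norms of \cite[Theorem 3.4]{K}. Fix $s>\frac12$ and $\check s,\check\sigma\in\mathbb R$. For each $j$ fix a root $\pole_j$ of $P_j$ with $\Theta(\pole_j)\ne0$. It is nonzero, since $P_j(0)=c^2\lambda_j$. Let $K_j$ be the best constant in $\|\varphi\|_s\le K_j\|\tr\varphi\|_{H^{s-1/2}(\Sigma)}$, $\varphi\in\mathbb E^j$, and let
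\[
\bar C=\sup_j\Bigl|\frac{P_j'(\pole_j)}{\pole_j^2}\Bigr|,\qquad
\check C^2=\sum_{m\ge1}\sup_j\,\lambda_j^{\check s-s}\,
\frac{|o_m|^{4+2\check\sigma}\,|\B(o_m)|^2}{|P_j(o_m)|^2}.
\]
For an interpolant $G$ of $p$, that is, a function with $G(o_m)=p_m$, put $\res(G;\pole_j)=\lim_{o\to\pole_j}(o-\pole_j)G(o)$. Then define
\begin{gather*}
|p|_{obs}^2=\sum_j\frac{K_j^2\,\|\res(G;\pole_j)\|^2_{H^{s-1/2}(\Sigma)}}{|\B(\pole_j)|^2},\qquad
|r|_{pol}^2=\sum_j\frac{\|\Pi_j\widetilde r(\pole_j)\|_s^2}{|\B(\pole_j)|^2},\\
|r|_{Sob}=\bigl\|(\cL(o_m)^{-1}r_m)_m\bigr\|_{\check\sigma,\check s},\qquad
|r|_{mod}=2|r|_{pol}+\check C^{-1}|r|_{Sob},\\
\|(h,v)\|_\X=\|\phi^2h\|_s+\check C^{-1}\|v\|_{\check\sigma,\check s},\qquad
\|(r,p)\|_\Y=2\bar C\,|p|_{obs}+|r|_{mod},
\end{gather*}
with $|p|_{obs}=\infty$ if one of the limits does not exist. These definitions presuppose
\begin{equation}\label{standing}
P_j(o_m)\ne0,\quad \B(\pole_j)\ne0,\quad K_j<\infty,\quad \bar C<\infty,\quad 0<\check C<\infty,
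\end{equation}
which we assume throughout. So that transforms and traces exist, the residuals $r$ that occur are understood to lie in $L^1(0,T;H^\varsigma)$ for some $\varsigma\in(-\frac32,s]$.

It remains to specify $G$. By \eqref{lin},
\begin{equation}\label{vm}
v_m=\cL(o_m)^{-1}\bigl(r_m-\B(o_m)a\bigr).
\end{equation}
Hence $p$ is interpolated by
\begin{equation}\label{G}
G(o)=\tr\,\cL(o)^{-1}\bigl(\widetilde r(o)-\B(o)a\bigr).
\end{equation}
We call this the \emph{interpolant of the increment $(h,v)$}. The proof of \cite[Lemma 3.2]{K} extends the trace of \eqref{vm}, expanded in eigenfunctions, from the points $o_m$ to complex $o$. That extended identity is \eqref{G}. We stress that $G$ is defined from $(h,v)$, and that $p=0$ does not imply $G=0$.

\section{Stability and non-uniqueness}\label{sec:stab}
\subsection{Stability of the linearized all-at-once operator}\label{sec:lin}
\begin{theorem}[{cf.\ \cite[Theorem 3.4]{K}}]\label{thm:lin}
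For $(h,v)\in\X$, with the $\Y$ norm evaluated on the interpolant \eqref{G},
\[
\|(h,v)\|_\X\le\|F'(\xi^0)(h,v)\|_\Y .
\]
\end{theorem}
\begin{proof}
We may assume that the right hand side is finite. Fix $j$, put $w=\widetilde r-\B a$, and split
\[
G(o)=\frac{o^2}{P_j(o)}\,\tr\Pi_jw(o)+\tr\,\cL(o)^{-1}(I-\Pi_j)w(o).
\]
On the complement of $\mathbb E^j$, the operator $\cL(\pole_j)=\pole_j^{-2}\Theta(\pole_j)(\cA-\lambda_j)$ is an isomorphism $H^{\varsigma+2}\to H^\varsigma$. So the last term stays bounded in $L^2(\Sigma)$ near $\pole_j$. Multiplying by $P_j(o)/o^2$ and letting $o\to\pole_j$ gives
\[
\frac{P_j'(\pole_j)}{\pole_j^2}\,\res(G;\pole_j)=\tr\Pi_j\bigl(\widetilde r(\pole_j)-\B(\pole_j)a\bigr).
\]
Consequently
\[
|\B(\pole_j)|\,\|\Pi_ja\|_s\le\bar CK_j\|\res(G;\pole_j)\|_{H^{s-1/2}(\Sigma)}+\|\Pi_j\widetilde r(\pole_j)\|_s .
\]
Dividing by $|\B(\pole_j)|$ and taking $\ell^2$ norms in $j$ yields $\|a\|_s\le\bar C|p|_{obs}+|r|_{pol}$. By \eqref{vm} and the definition of $\check C$, we also have $\|v\|_{\check\sigma,\check s}\le|r|_{Sob}+\check C\|a\|_s$. Therefore
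\[
\|(h,v)\|_\X\le2\|a\|_s+\check C^{-1}|r|_{Sob}\le2\bar C|p|_{obs}+|r|_{mod}.\qedhere
\]
\end{proof}

\subsection{Stability of the nonlinear all-at-once operator}\label{sec:nonlin}
For $\xi=(\eta,u)$ and $\xi^*=(\eta^*,u^*)$, closeness to $\xi^0$ is measured by
\begin{equation}\label{d}
d=\sup_{h'\ne0}\frac{\bigl|[h'((u^*)^2-(u^0)^2)]\bigr|_{mod}}{\|\phi^2h'\|_s}
+\check C\sup_{v'\ne0}\frac{\bigl|[\eta\,(u^*+u)\,v']\bigr|_{mod}}{\|v'\|_{\check\sigma,\check s}} .
\end{equation}
\begin{theorem}[{cf.\ \cite[Theorem 3.5]{K}}]\label{thm:main}
If $\xi^*-\xi\in\X$ and $d<1$, then \eqref{main} holds, with the $\Y$ norm evaluated on the interpolant of $\xi^*-\xi$.
\end{theorem}
\begin{proof}
Let $(h,v)=\xi^*-\xi$. Since $\eta^*(u^*)^2-\eta u^2=h(u^*)^2+\eta(u^*+u)v$, we have
\begin{equation}\label{q}
F(\xi^*)-F(\xi)=F'(\xi^0)(h,v)+(q,0),\qquad q=[h((u^*)^2-(u^0)^2)+\eta(u^*+u)v].
\end{equation}
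By \eqref{d}, $|q|_{mod}\le d\,\|(h,v)\|_\X$. Theorem~\ref{thm:lin} now gives
\[
\|(h,v)\|_\X\le\|F(\xi^*)-F(\xi)\|_\Y+d\,\|(h,v)\|_\X.\qedhere
\]
\end{proof}
\begin{remark}
In \cite{K} the factor $u^*+u$ in \eqref{d} is expressed as $2u^*-v'$. The proof uses only $v'=v$, where the two agree, so it covers both ways of reading the supremum. The assumption of \cite{K} that all $\B(o_m)$ are nonzero was not needed.
\end{remark}

\subsection{Discussion of conditions}
In the rest of the paper $\delta>0$. We put $\tilde c=\sqrt{b/\tau}$ and $\kappa=\delta/(2\tau b)$.

\subsubsection{Poles and traces}
For $y>0$ one computes
\begin{equation}\label{im}
\Im\bigl(P_j(\imath y)\overline{\Theta(\imath y)}\bigr)
=\Im\bigl(\vartheta(\imath y)\overline{\Theta(\imath y)}\bigr)=\delta y^3+\omega_0c^2y .
\end{equation}
Hence $|P_j(\imath y)|\ge\delta y^3/(c^2+by)$, and on every space of the scale $H^s$, $s\in\mathbb R$,
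\begin{equation}\label{resolvent}
\|\cL(o_m)^{-1}\|\le(b+c^2/\omega)/\delta,\qquad m\in\mathbb Z\setminus\{0\}.
\end{equation}
As $|k|\to\infty$ in $\mathbb C$, the three roots of $\vartheta+k^2\Theta$ are
\begin{equation}\label{roots}
z_\pm=\pm\imath\tilde ck-\kappa+O(|k|^{-1}),\qquad z_0=-c^2/b+O(|k|^{-1}).
\end{equation}
To see this, substitute $o=k\zeta$ and $\varepsilon=1/k$. The equation becomes
$\tau\zeta^3+b\zeta+\varepsilon(\zeta^2+c^2)+\varepsilon^2\omega_0\zeta=0$.
At $\varepsilon=0$ its roots $\pm\imath\tilde c$ and $0$ are simple, with $d\zeta/d\varepsilon=-\kappa$ and $-c^2/b$, respectively. As in \cite{K}, we take $\pole_j=z_+$, $k=\sqrt{\lambda_j}$, for large $j$. Then $\Re\pole_j\to-\kappa$ and $P_j'(\pole_j)/\pole_j^2\to2\tau$, so $\bar C<\infty$.

The condition $K_j<\infty$ says that no eigenfunction vanishes on $\Sigma$. It holds if $\Sigma$ contains a smooth open piece of $\partial\Omega\setminus\overline{\Gamma_D}$. Indeed, an eigenfunction with zero trace has zero Cauchy data there, so its extension by zero across this piece is analytic and vanishes identically. If $\Sigma$ lies in $\Gamma_D$ or in a nodal set, the condition fails and the $\Y$ norm is undefined.

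\subsubsection{Choice of the reference state}
Consider the setting
\begin{equation}\label{S}
\begin{gathered}
s\in(\tfrac12,1],\quad 0\le\check s\le s,\quad\check\sigma=1,\quad
\phi,\,1/\phi\in W^{1,\infty}(\Omega),\\
\psi\in H^1_{per}(0,T),\quad\psi(0)\ne0,\quad \B(o_m)\ne0,\quad\B(\pole_j)\ne0\quad(m,j\ge1).
\end{gathered}
\end{equation}
Each of the countably many conditions on $\psi$ requires a continuous quadratic form to be nonzero. None of these forms vanishes identically, as one sees by testing with functions supported in a short interval. By Baire's theorem, the admissible $\psi$ are dense among the real mean free functions in $H^1_{per}$. Moreover $0<\check C<\infty$, by \eqref{resolvent} and $\psi^2\in H^1_{per}$.

\begin{corollary}\label{cor:sob}
Assume \eqref{S} and let $M=H^1_{per}(0,T;W^{1,\infty}(\Omega))$. Then $|r|_{mod}\le C\|r\|_{1,s}$. If $\check s=s$ or $\eta=0$, then
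\[
d\le C\bigl(\|(u^*)^2-(u^0)^2\|_M+\|\eta\,(u^*+u)\|_M\bigr),
\]
so Theorem~\ref{thm:main} applies when these two norms are small.
\end{corollary}
\begin{proof}
For periodic $f$ of class $H^1$, integration by parts gives
\[
\tfrac T2\,\pole_j\widetilde f(\pole_j)=(1-e^{-\pole_jT})f(0)+\int_0^Tf'(t)e^{-\pole_jt}\,dt .
\]
For $f=\psi^2$ the integral tends to zero by the Riemann--Lebesgue lemma, while $|e^{-\pole_jT}|\to e^{\kappa T}>1$. Hence $\inf_j|\pole_j\B(\pole_j)|>0$. For $f=\Pi_jr$ we get $|\pole_j|\,\|\Pi_j\widetilde r(\pole_j)\|_s\le C\|\Pi_jr\|_{1,s}$. Together these bound $|r|_{pol}$, and \eqref{resolvent} bounds $|r|_{Sob}$.

Lipschitz functions are multipliers on $L^2(\Omega)$ and on the form domain of $\cA$, hence on $H^s$ by interpolation. So elements of $M$ are multipliers on $H^1_{per}(0,T;H^s)$, and $\|h'\|_s\le C\|\phi^2h'\|_s$. This gives the bound on $d$.
\end{proof}
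These neighborhoods are smaller than those of \cite[Corollary 3.9]{K}. That corollary requires $\inf_j|\B(\pole_j)|>0$, which no integrable $\psi^2$ satisfies, by \eqref{roots} and the Riemann--Lebesgue lemma.

\subsubsection{Failure of local uniqueness}
\begin{theorem}\label{thm:counter}
Let $T>0$ be arbitrary and assume \eqref{S}. Every $H^s\times M$ neighborhood of $\xi^0$ contains pairs $\xi,\xi^*$ with $\eta\ne\eta^*$, with $F(\xi)=F(\xi^*)$, and with $d$ as small as we please.
\end{theorem}
\begin{proof}
Let $\psi^*$ be a partial sum of the Fourier series of $\psi$, and put $u^*=\phi\psi^*$. The harmonics $\beta_m$ of $(\psi^*)^2$ vanish for $m$ larger than some $N$. Take a real nonzero $g\in C_c^\infty(\Omega\setminus\overline\Sigma)$ and set
\[
a=\prod_{0<|n|\le N}\cL(o_n)\,g,\qquad
v_m=-\beta_m\prod_{0<|n|\le N,\ n\ne m}\cL(o_n)\,g .
\]
On test functions each $\cL(o_n)$ is a differential operator, so $a$ and $v_m$ are smooth and supported in $\operatorname{supp}g$. The function $a$ is real because the factors come in conjugate pairs, and it is nonzero by \eqref{resolvent}. For all $m\geq1$ we have $\cL(o_m)v_m+\beta_ma=0$ and $\tr v_m=0$. This says that
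\[
\xi^*=(a/\phi^2,\,u^*)\qquad\text{and}\qquad\xi=(0,\,u^*-v)
\]
have the same image under $F$. By Corollary~\ref{cor:sob}, $d\le C\|(\psi^*)^2-\psi^2\|_{H^1(0,T)}$. Now choose first $\psi^*$ close to $\psi$ in $H^1(0,T)$, and then multiply $g$ by a small number.
\end{proof}
If the domain and $\gamma$ are smooth, $\Gamma_D=\emptyset$, and $\phi$ is the first eigenfunction, then both states are smooth solutions of \eqref{JMGT}, with the same source and the same observations.

\begin{remark}
The step of \cite[Lemma 3.2]{K} that our proof omits is the assertion that the values $p_m$ determine the interpolant. The argument given there does not apply: the products $\prod_k(1+\lambda_k\Theta/\vartheta)$ diverge, and the nodes $o_m$ accumulate only at infinity, where the poles accumulate as well. Theorem~\ref{thm:counter} shows that no other argument, and no other interpolation rule that sends $0$ to $0$, can yield \eqref{main}. In the example the common source is a perturbation of the source of $u^0$. We do not decide whether local uniqueness holds for some specially chosen fixed source.
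\end{remark}

\section{Uniqueness for long periods}\label{sec:period}
Let $\partial\Omega$ be smooth, $\Gamma_D=\emptyset$, $\gamma>0$ constant, and $\Sigma\subseteq\partial\Omega$ nonempty and relatively open. Distances are measured along paths in $\overline\Omega$. Put
\[
\ell=\sup_{x\in\Omega}\operatorname{dist}(x,\Sigma),\qquad R=\tilde c\,T .
\]
We use two classical facts about the waves $w(t)=\cos(t\sqrt{\cA})g$, where $g\in\bigcap_sH^s$.
\begin{itemize}
\item[(W1)] $w(t,x)=0$ if $\operatorname{dist}(x,\operatorname{supp}g)>|t|$.
\item[(W2)] If $\tr w(t)=0$ for $|t|<t_0$, where $t_0>\ell$, then $g=0$.
\end{itemize}
The first is finite speed of propagation. The second is the global Holmgren--John theorem, which applies because the boundary condition makes $\partial_\nu w$ vanish on $\Sigma$ too; see \cite{KKL,Tataru}. The proof below combines them with the representation of functions of $\cA$ by waves \cite{CGT} and with the partial fraction expansions familiar from functions of sine type \cite{Levin}.

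\begin{theorem}\label{thm:period}
Let $\B(o_m)\ne0$ for all $m\ge1$. Then $F'(\xi^0)$ is injective on $\X$ if $R>\ell$, and it is not injective if $R<\ell$.
\end{theorem}
\begin{proof}
Let $\mu_m=-\vartheta(o_m)/\Theta(o_m)$ for $m\in\mathbb Z$. Then $\mu_0=0$, $\mu_{-m}=\overline{\mu_m}$, and $\inf_{m\ne0}|\Im\mu_m|>0$ by \eqref{im}. By \eqref{vm} and $\check C<\infty$, the kernel corresponds to the real $a\in H^s$ with
\begin{equation}\label{kernel}
\tr(\cA-\mu_m)^{-1}a=0\qquad\text{for all }m\in\mathbb Z\setminus\{0\}.
\end{equation}
Here the negative $m$ are obtained by complex conjugation.

Define $E(\mu)=\prod_z(1-e^{zT})$, where $z$ runs over the three roots of $\vartheta+\mu\Theta$. This equals $\det(I-e^{TJ(\mu)})$ for the companion matrix $J(\mu)$ of the cubic. So $E$ is entire and real on the real axis, and its zeros are exactly the $\mu_m$. By \eqref{roots},
\begin{equation}\label{E}
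E(k^2)=C_0(\cosh\kappa T-\cos Rk)+O\bigl(|k|^{-1}e^{R|\Im k|}\bigr),
\end{equation}
with $C_0=2e^{-\kappa T}(1-e^{-c^2T/b})>0$. In particular, $E$ and $1/E$ are bounded on $[\lambda_1,\infty)$.

\emph{The case $R<\ell$.} Choose a real nonzero $g\in C_c^\infty(\Omega)$ whose support has distance greater than $R$ from $\Sigma$. Then $a=E(\cA)g$ is real, nonzero, and in $H^s$. The function $E(k^2)/(k^2-\mu_m)$ is even, entire of exponential type $R$, and square integrable on $\mathbb R$. By the Paley--Wiener theorem it equals $\int_{-R}^R\rho_m(t)\cos(tk)\,dt$ for some $\rho_m\in L^2(-R,R)$. Thus
\[
(\cA-\mu_m)^{-1}a=\int_{-R}^R\rho_m(t)\cos(t\sqrt{\cA})g\,dt,
\]
and (W1) gives \eqref{kernel}.

\emph{The case $R>\ell$.} Let $a$ satisfy \eqref{kernel}. The leading term in \eqref{E} has the simple zeros $(2\pi n\pm\imath\kappa T)/R$, $n\in\mathbb Z$. Surround them by disjoint open discs of one small radius. Outside these discs the leading term is at least a constant times $e^{R|\Im k|}$ in modulus, by periodicity and its growth as $|\Im k|\to\infty$. For large $|k|$ the same then holds for $E(k^2)$. By Rouch\'e's theorem, all but finitely many discs contain exactly one zero of $E(k^2)$, which is simple. So there is a polynomial $Q$, with roots among the $\mu_m$, such that $Q/E$ has only simple poles and no pole at $0$.

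For even $\chi\in C_c^\infty(-R,R)$ define a meromorphic function $f$ by
\[
f(k^2)=\frac{Q(k^2)}{E(k^2)}\int\chi(t)\cos(tk)\,dt .
\]
The integral is $O(|k|^{-N}e^{R|\Im k|})$ for every $N$, so $f(k^2)$ decays faster than any power outside the discs. Integrating $2kf(k^2)$ around the discs shows that the residues $c_\mu$ of $f$ at its poles $\mu$ also decay faster than any power of $|\mu|$. For large $n$ the circles $|k|=(2n+1)\pi/R$ avoid the discs. The residue theorem on their images under $k\mapsto k^2$ gives
\[
f(\lambda)=\sum_\mu\frac{c_\mu}{\lambda-\mu},\qquad\lambda>0 .
\]
Every pole $\mu$ is some $\mu_m$ with $m\ne0$, so $\|(\cA-\mu)^{-1}\|_{L^2\to H^2}\le C|\mu|$. Hence the series $f(\cA)a=\sum_\mu c_\mu(\cA-\mu)^{-1}a$ converges in $H^2$, and \eqref{kernel} implies $\tr f(\cA)a=0$.

Now let $\chi$ be supported in $(-\varepsilon,\varepsilon)$, where $\varepsilon<R-\ell$, and let $|t|<R-\varepsilon$. Replacing $\chi$ by $\frac12(\chi(\cdot-t)+\chi(\cdot+t))$ multiplies $f(k^2)$ by $\cos(tk)$. Therefore $\tr\cos(t\sqrt{\cA})f(\cA)a=0$ for these $t$, and (W2) yields $f(\cA)a=0$. For any given $j$, a nonzero $\chi\ge0$ with small enough support has $f(\lambda_j)\ne0$. So $\Pi_ja=0$ for all $j$.
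\end{proof}
For $R>\ell$, the linearized data $(r,p)$ thus jointly determine the interpolant \eqref{G}, and Theorem~\ref{thm:lin} is an estimate in terms of these data. For $R<\ell$, a nonzero kernel element $(h,v)$ gives $F(h,u^0)=F(0,u^0-v)$. This is a second counterexample to local uniqueness, with $d=0$.

Linearized uniqueness does imply nonlinear uniqueness when the coefficient has finitely many degrees of freedom. The argument is a standard one, cf.\ \cite{AS}, and it involves no interpolant.
\begin{corollary}
Assume \eqref{S} and $R>\ell$, and let $W\subseteq H^s\cap L^\infty(\Omega)$ be a finite dimensional real space. There are $N\in\N$ and $C,\rho>0$ with the following property. If $(h,v)=\xi^*-\xi\in W\times h^1(L^2)$ and
\[
\|(u^*)^2-(u^0)^2\|_{H^1_{per}(0,T;L^2)}+\|\eta\,(u^*+u)\|_{H^1_{per}(0,T;L^\infty)}\le\rho,
\]
then the data difference $(y,p)=F(\xi^*)-F(\xi)$ satisfies
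\[
\|h\|_{L^\infty}+\|v\|_{1,0}\le C\Bigl(\|y\|_{1,0}+\sum_{m\le N}\|p_m\|_{L^2(\Sigma)}\Bigr).
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:period}, the maps $h\mapsto\B(o_m)\tr\cL(o_m)^{-1}(\phi^2h)$ have trivial common kernel in $W$. As $\dim W<\infty$, this already holds for those with $m\le N$, for some $N$, so their values control $\|h\|_{L^\infty}$. By \eqref{vm} these values equal $\tr\cL(o_m)^{-1}r_m-p_m$. By \eqref{vm} and \eqref{resolvent}, also $\|v\|_{1,0}\le C(\|r\|_{1,0}+\|h\|_{L^\infty})$. This proves the estimate with $r$ in place of $y$. Finally, $r=y-q$ by \eqref{q}, and the term $\|q\|_{1,0}\le C\rho(\|h\|_{L^\infty}+\|v\|_{1,0})$ is absorbed when $\rho$ is small.
\end{proof}

\end{document}
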